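\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\tn}[1]{{|\!|\!|#1|\!|\!|}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[DNWR for nonlinear heat transfer]{Dirichlet--Neumann waveform relaxation for nonlinear conjugate heat transfer: global convergence and exact local rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dirichlet--Neumann waveform relaxation, error estimate, quasilinear heat equation, thermal fluid-structure interaction}
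\subjclass[2020]{Primary 65M55; Secondary 35K59}

\begin{document}

\begin{abstract}
Two materials with temperature dependent heat capacities and conductivities exchange heat across a Lipschitz interface in any dimension. We analyze the classical Dirichlet--Neumann waveform relaxation for this quasilinear problem.

We prove that one unrelaxed iteration multiplies the error by at most $2c_\Gamma\kappa+\delta$ in an exponentially weighted energy norm. Here $\kappa$ is an explicit material ratio, $\delta>0$ is arbitrary, and $c_\Gamma$ is any number above one for a closed $C^1$ interface. The estimate holds for every initial guess of finite energy and on every time window on which the coupled solution is regular. It extends to implicit Euler, uniformly for small time steps, and to a fluid governed by the incompressible Navier--Stokes equations. For air over a steel plate the factor is $0.006$. For smooth problems with arbitrary contrast, we also find the exact local convergence factor, which depends only on the conductivities and effusivities at the interface temperature. This gives the optimal relaxation, and shows that in one dimension a temperature dependent parameter restores superlinear convergence.
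\end{abstract}

\maketitle

\section{Introduction}

The exchange of heat between a fluid and a solid is usually simulated with two existing codes. The fluid code receives a wall temperature and returns a heat flux, and the solid code turns this flux into a new wall temperature. If these data are functions on a whole time window, as in~\cite{LRS}, one obtains Dirichlet--Neumann waveform relaxation (DNWR). A user needs to know whether this iteration converges, how fast, and how to choose its relaxation parameter $\theta$. In applications, the heat capacities $\alpha_j$ and the conductivities $\lambda_j$ depend on the temperature, so these are questions about a quasilinear problem.

In the {\it linear setting}, Gander, Kwok and Mandal~\cite{GKM} prove superlinear convergence for a single material. Birken, Gander, Kotarsky and Lu~\cite{BGKL} treat two materials in one dimension, in continuous and discrete time. They obtain superlinear estimates for a material dependent parameter $\theta^*$, and fast convergence at high contrast. The fully discrete case is studied in~\cite{BK}, and single time steps in~\cite{HC, MB}. In~\cite[Section 5.2]{BGKL}, the linear estimates are compared with a nonlinear computation of air flowing over a steel plate, after freezing the coefficients at the interface temperature. The agreement is good, but the evidence is numerical.

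In the {\it nonlinear setting}, Berninger, Kornhuber and Sander~\cite{BKS} use Kirchhoff transforms to prove convergence of the Dirichlet--Neumann method for stationary problems in one dimension, and Engstr\"om~\cite{E} treats semilinear elliptic equations. For quasilinear parabolic equations, Robin transmission conditions are analyzed in~\cite{GLR, EH}. Engstr\"om and Hansen~\cite{EH} also prove linear convergence on Lipschitz domains for modified Dirichlet--Neumann methods, in which a linear preconditioner replaces the Neumann solver. They require a linear time derivative and a uniformly monotone spatial operator, which excludes general laws $\alpha_j(u)$ and $\lambda_j(u)$.

We know of no convergence theorem for the classical DNWR iteration with such laws, even in one dimension. We prove a global one in every dimension (Theorem~\ref{thm:global}):
\[
\tn{h^k-h^*}\le\bigl(1-\theta+\theta(2c_\Gamma\kappa+\delta)\bigr)^k\,\tn{h^0-h^*}.
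\]
Here $h^k$ and $h^*$ are the computed and the exact interface temperature, $c_\Gamma$ is a geometric constant, and $\kappa$ is the material ratio~\eqref{eq:kappa}. The data, the initial error, the window length and the derivatives of the coefficients may all be large. For constant coefficients, a smooth closed interface and dimension at least two, the bound for $\theta=1$ is arbitrarily close to twice the exact local factor.

The global estimate gives convergence when $2c_\Gamma\kappa<1$, which is the typical situation of a gas and a metal. For all contrasts, we determine the exact local convergence factor of smooth problems (Theorem~\ref{thm:local}). This justifies freezing the coefficients at the interface temperature, and it gives convergence on short windows for any two materials. Global convergence on long windows for materials of low contrast is not settled here.

The main difficulty is that we have no control over the regularity of the iterates. We compare each iterate with the exact solution only, as in the relative entropy method~\cite{Da}, and use the exponential weights of~\cite{AGK, BGKL}. We then test with a weighted Hilbert transform of the error. Such test functions go back to Kaplan~\cite{Ka}; see also~\cite{Co, Fo, SZ, EH}. The key observation is that this test remains coercive, with no loss in the constant, when a monotone nonlinearity stands under the time derivative. This is an inequality of Stroock--Varopoulos type, which we prove by extension as in~\cite{PQRV}. The multipliers of Zames and Falb~\cite{ZF} play a similar role in control theory.

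Section~\ref{sec:2} contains the global estimate, and Section~\ref{sec:3} its time-discrete version. In Section~\ref{sec:4} we compute the exact local factor, compare it with the global bound, and optimize the relaxation. Section~\ref{sec:5} adds the Navier--Stokes equations and evaluates the bound for air and steel.

\section{Continuous convergence analysis}\label{sec:2}

Let $\Omega_1,\Omega_2\subset\R^d$, $d\ge1$, be disjoint bounded Lipschitz domains, and let the interface $\Gamma$ be a relatively open part of both boundaries. Put $Q_j:=\Omega_j\times(0,T)$ and $\Sigma:=\Gamma\times(0,T)$. The functions $\alpha_j,\lambda_j:\R\to\R$ are Lipschitz continuous and lie between two positive constants. With the enthalpy $e_j(u):=\int_0^u\alpha_j$ and the Kirchhoff transform $\Lambda_j(u):=\int_0^u\lambda_j$, the model problem is
\begin{equation}\label{eq:model}
\begin{aligned}
\partial_te_1(u_1)+\bv\cdot\nabla e_1(u_1)-\Delta\Lambda_1(u_1)&=f_1&&\text{in }Q_1,\\
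\partial_te_2(u_2)-\Delta\Lambda_2(u_2)&=f_2&&\text{in }Q_2,
\end{aligned}
\end{equation}
where $\bv\in L^\infty(Q_1)^d$ is given. We prescribe the initial temperature, the temperature on a possibly empty part $\Gamma_j^D$ of $\partial\Omega_j\setminus\Gamma$, and the conductive flux on the rest of $\partial\Omega_j\setminus\Gamma$. With the outer normals $n_j$, the coupling conditions are
\begin{equation}\label{eq:coupling}
u_1=u_2,\qquad\partial_{n_1}\Lambda_1(u_1)+\partial_{n_2}\Lambda_2(u_2)=0\qquad\text{on }\Sigma.
\end{equation}
Given $h^k$, DNWR solves the two equations in~\eqref{eq:model} one after the other and then relaxes, so that on $\Sigma$
\begin{equation}\label{eq:DNWR}
\begin{gathered}
u_1^{k+1}=h^k,\qquad\partial_{n_2}\Lambda_2(u_2^{k+1})=-\partial_{n_1}\Lambda_1(u_1^{k+1}),\\
h^{k+1}:=(1-\theta)h^k+\theta u_2^{k+1},\qquad\theta\in(0,1].
\end{gathered}
\end{equation}

The materials enter our convergence factor through
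\begin{equation}\label{eq:kappa}
\kappa:=m\,\frac{\sup\lambda_1}{\inf\lambda_2},\qquad
m:=\max\Bigl\{1,\sqrt{b_1/b_2}\Bigr\},\qquad
b_1:=\sup\frac{\alpha_1}{\lambda_1},\qquad b_2:=\inf\frac{\alpha_2}{\lambda_2}.
\end{equation}
For constant coefficients, $\kappa$ is the larger of the conductivity ratio $\lambda_1/\lambda_2$ and the effusivity ratio $\sqrt{\alpha_1\lambda_1/(\alpha_2\lambda_2)}$. Let $V_j$ be the space of functions in $H^1(\Omega_j)$ that vanish on $\Gamma_j^D$, and let $V_1^0$ consist of the functions in $V_1$ that vanish on $\Gamma$.

\begin{assumption}\label{ass:reg}
Problem~\eqref{eq:model}--\eqref{eq:coupling} has a weak solution with $\partial_tu_j^*\in L^\infty(Q_j)$ and $\nabla u_j^*\in L^\infty(0,T;L^{p_0}(\Omega_j))$ for some $p_0>\max\{d,2\}$.
\end{assumption}

We write $h^*$ for its trace on $\Sigma$, and continue $u_j^*$ constantly in time outside $[0,T]$. The assumption allows unbounded gradients at corners. Nothing of this kind is assumed for the iterates.

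\begin{assumption}\label{ass:ext}
There are constants $c_\Gamma,C_\Gamma$ and a linear map $E:V_2\to V_1$ with $Ew=w$ on $\Gamma$ and
\[
\|Ew\|_{L^2}^2\le\frac{c_\Gamma}m\|w\|_{L^2}^2,\qquad
\|\nabla Ew\|_{L^2}^2\le c_\Gamma m\|\nabla w\|_{L^2}^2+C_\Gamma\|w\|_{L^2}^2.
\]
\end{assumption}

The next result verifies this for closed interfaces. An interface with end points appears in Section~\ref{sec:5}.

\begin{lemma}\label{lem:ext}
Let $\Gamma$ be compact and, near each of its points, the graph of a function with Lipschitz constant $M$ in suitable Cartesian coordinates. Then Assumption~\ref{ass:ext} holds for every $c_\Gamma>(1+2M)^2$. If $\Gamma$ is also $C^1$, or if $d=1$, it holds for every $c_\Gamma>1$.
\end{lemma}

\begin{proof}
Cover $\Gamma$ by finitely many charts in which it is the graph $x_d=\Phi_i(x')$. The map $\mathcal R_i(x):=(x',\Phi_i(x')-m(x_d-\Phi_i(x')))$ fixes $\Gamma$ and exchanges its two sides. It satisfies $|\det D\mathcal R_i|=m$ and $\|D\mathcal R_i\|\le m(1+2M)$. Choose smooth $\chi_i\ge0$ supported in the charts with $\sum\chi_i\le1$ and equality near $\Gamma$. Let $0\le\chi\le1$ be smooth, equal to one near $\Gamma$, and supported within a small distance $\tau$ of $\Gamma$. Put $Ew:=\chi\sum\chi_i\,w\circ\mathcal R_i$. By convexity and a change of variables,
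\[
\int_{\Omega_1}|Ew|^2\le\frac1m\int_{\Omega_2}|w|^2\sum_i(\chi\chi_i)\circ\mathcal R_i^{-1}\le\frac{1+O(\tau)}m\int_{\Omega_2}|w|^2,
\]
since $\mathcal R_i$ moves the relevant points by $O(\tau)$. The same computation bounds the squared norm of $\chi\sum\chi_i\nabla(w\circ\mathcal R_i)$ by $(1+O(\tau))m(1+2M)^2\|\nabla w\|_{L^2}^2$. Young's inequality moves the derivatives of the cutoff functions into $C_\Gamma$. For a $C^1$ interface, $M$ can be taken arbitrarily small.
\end{proof}

We use three forms of the error of an iterate $u_j=u_j^{k+1}$, each of which determines the other two:
\[
\eta_j:=u_j-u_j^*,\qquad z_j:=\Lambda_j(u_j)-\Lambda_j(u_j^*),\qquad g_j:=e_j(u_j)-e_j(u_j^*).
\]
They are extended by zero to $t<0$. We call $(u_1,u_2)$ a \emph{weak iterate} if $z_j\in L^2(0,T;V_j)$, $\eta_1=h^k-h^*$ on $\Sigma$, and
\begin{equation}\label{eq:weak}
\sum_{j=1}^2\int_{Q_j}\bigl(-g_j\partial_t\psi_j+\nabla z_j\cdot\nabla\psi_j\bigr)+\int_{Q_1}(\bv\cdot\nabla g_1)\psi_1=0
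\end{equation}
for all $\psi_j\in C_c^\infty((-\infty,T);V_j)$ with $\psi_1=\psi_2$ on $\Gamma$. The choice $\psi_2=0$ gives the Dirichlet problem, and $\psi_1=E\psi_2$ gives the Neumann problem.

\begin{definition}\label{def:weights}
For $r>0$, let $L^2_r$ denote $L^2$ with the weight $e^{-2rt}$, and put
\[
(f,w):=\int_\R\int_{\Omega_j}fw\,e^{-2rt}\,dx\,dt,\qquad\|f\|^2:=(f,f).
\]
Under the transform $\hat f(s):=\int_\R f(t)e^{-st}dt$, $s=r+i\omega$, the operator $\partial:=\partial_t$ has the symbol $s$. We define the real operators $|\partial|$, $B$ and $S$ by the symbols
\[
|s|,\qquad1+\frac s{|s|},\qquad\Bigl(1+\frac{\Re s}{|s|}\Bigr)^{1/2},
\]
and we put $|f|_{1/2}^2:=(|\partial|f,f)$ and $\sigma:=\inf_\omega\Re s=r$.
\end{definition}

Pairings such as $(\partial f,w)$ are defined by the Plancherel theorem whenever $|f|_{1/2}$ and $|w|_{1/2}$ are finite. The symbols satisfy $1\le S\le\sqrt2$ and $|B|=\sqrt2\,S$. Moreover $\|f\|^2\le|f|_{1/2}^2/\sigma$, and
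\begin{equation}\label{eq:identities}
\begin{gathered}
(\partial f,Bw)=(\partial f,w)+(|\partial|f,w),\\
(f,Bf)=\|Sf\|^2,\qquad(\partial f,Bf)=|Sf|_{1/2}^2.
\end{gathered}
\end{equation}
Let $X_j$ be the Hilbert space of all $z\in L^2_r(\R;V_j)$ for which
\[
\|z\|_j^2:=\|\nabla z\|^2+b_j|z|_{1/2}^2
\]
is finite. We measure functions on $\Sigma$ in the associated trace norm
\begin{equation}\label{eq:norm}
\tn{\varphi}:=\inf\bigl\{\|U\|_2:\ U\in X_2,\ U=0\text{ for }t\le0,\ U=\varphi\text{ on }\Sigma\bigr\}.
\end{equation}

In this section $\sigma\ge1$, and $C$ denotes constants that depend only on the domains, the material laws, $\|\bv\|_\infty$ and the bounds in Assumptions~\ref{ass:reg} and~\ref{ass:ext}. The letter $\eps$ denotes nonnegative quantities that depend only on these data and on $\sigma$, and that tend to zero as $\sigma\to\infty$.

The following lemma describes how the changes of variable between $\eta_j$, $z_j$ and $g_j$ interact with the operators of Definition~\ref{def:weights}.

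\begin{lemma}\label{lem:mono}
Let $\Theta:\R\to\R$ have a Lipschitz continuous derivative with $0\le\Theta'\le K$. Let $w^*$ be one of $u_j^*$, $\Lambda_j(u_j^*)$, $e_j(u_j^*)$, and put
\[
\Psi(z):=\Theta(w^*+z)-\Theta(w^*),\qquad L:=\operatorname{Lip}(\Theta')\,\|\partial w^*\|_\infty.
\]
Then $\Psi:X_j\to X_j$ is weakly sequentially continuous, and for all $z\in X_j$
\begin{gather}
|\Psi(z)|_{1/2}\le(K+L/\sigma)|z|_{1/2},\qquad\|\Psi(z)\|_j\le(K+\eps)\|z\|_j,\label{eq:comp}\\
(|\partial|z,\Psi(z))\ge-\frac L{2\sigma}|z|_{1/2}^2,\qquad(\partial z,\Psi(z))\ge-\frac L{2\sigma}|z|_{1/2}^2.\label{eq:mono}
\end{gather}
Here $\eps$ also depends on $\operatorname{Lip}(\Theta')$.
\end{lemma}

\begin{proof}
Introduce a variable $y>0$, and put $Z(y):=e^{-y|\partial|}z$ and
\[
\mathcal D(Z,W):=\int_0^\infty(\partial_yZ,\partial_yW)+(\partial Z,\partial W)\,dy.
\]
Let $W$, $\partial_yW$ and $\partial W$ be square integrable. Integration by parts in $y$ at each frequency, and the inequality $-|s|\partial_y|\hat W|^2\le|\partial_y\hat W|^2+|s\hat W|^2$, give
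\[
\mathcal D(Z,W)=(|\partial|z,W(0)),\qquad|W(0)|_{1/2}^2\le\mathcal D(W,W).
\]
Direct integration gives $\int_0^\infty\|\partial Z\|^2dy=\frac12|z|_{1/2}^2$ and $\int_0^\infty\|Z\|^2dy\le\frac1{2\sigma^2}|z|_{1/2}^2$. For $W:=\Psi(Z)$, the chain rule shows that
\begin{equation}\label{eq:chain}
\partial_yW=a\,\partial_yZ,\qquad\partial W=\tilde a\,\partial Z+\varrho,\qquad0\le a,\tilde a\le K,\qquad|\varrho|\le L|Z|.
\end{equation}
Hence $\mathcal D(W,W)^{1/2}\le(K+L/\sigma)|z|_{1/2}$ and $\mathcal D(Z,W)\ge-\frac L{2\sigma}|z|_{1/2}^2$. These are the first inequalities in~\eqref{eq:comp} and~\eqref{eq:mono}.

Next, $|\nabla\Psi(z)|\le K|\nabla z|+\operatorname{Lip}(\Theta')|z\nabla w^*|$. By the H\"older and Gagliardo--Nirenberg inequalities,
\[
\|z\nabla w^*\|\le C\|z\|^{1-d/p_0}(\|z\|+\|\nabla z\|)^{d/p_0}\le\eps\|z\|_j.
\]
This completes~\eqref{eq:comp}. Weak convergence in $X_j$ implies strong $L^2$ convergence on bounded time intervals, by the Rellich theorem. Since $\Psi$ is bounded on $X_j$ and Lipschitz continuous on $L^2$, it is weakly sequentially continuous.

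For the last inequality, let $P(x,t,z):=\int_0^z\Psi(x,t,\zeta)\,d\zeta$. Then $P\ge0$, and its partial derivative in $t$ is bounded by $Lz^2/2$. If $z$ is smooth and compactly supported in time, then $\partial z\,\Psi(z)\ge\partial[P(z)]-Lz^2/2$, and thus
\[
(\partial z,\Psi(z))\ge2r\int_\R\int_{\Omega_j}P(z)e^{-2rt}-\frac L2\|z\|^2\ge-\frac L{2\sigma}|z|_{1/2}^2.
\]
The general case follows by density and weak continuity.
\end{proof}

For $z\in X_j$, let $g$ be the corresponding enthalpy error, and define
\[
a_j(z,\phi):=(\partial g,\phi)+(\nabla z,\nabla\phi),\qquad\phi\in X_j.
\]
On the Dirichlet side we also use the quantity $Y(z)^2:=\|S\nabla z\|^2+b_1^{-1}|Sg|_{1/2}^2$. By~\eqref{eq:comp}, it satisfies $C^{-1}\|z\|_1\le Y(z)\le C\|z\|_1$.

\begin{lemma}\label{lem:forms}
For all $z$ and $\phi$ in the respective spaces,
\begin{gather}
a_1(z,Bz)\ge(1-\eps)Y(z)^2,\qquad|a_1(z,B\phi)|\le\sqrt2\,Y(z)\|\phi\|_1,\label{eq:a1}\\
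a_2(z,Bz)\ge(1-\eps)\|z\|_2^2.\label{eq:a2}
\end{gather}
\end{lemma}

\begin{proof}
For $j=1$ we have $z-g/b_1=\Psi(g)$ with $\Theta=\Lambda_1\circ e_1^{-1}-\mathrm{id}/b_1$. This function is nondecreasing by the definition of $b_1$. Therefore~\eqref{eq:identities} and~\eqref{eq:mono} give
\[
(\partial g,Bz)=b_1^{-1}(\partial g,Bg)+(\partial g,B\Psi(g))\ge b_1^{-1}|Sg|_{1/2}^2-\eps|g|_{1/2}^2.
\]
Adding $(\nabla z,B\nabla z)=\|S\nabla z\|^2$ proves the first inequality. Since $|B|=\sqrt2\,S$,
\[
|a_1(z,B\phi)|\le\sqrt2\bigl(|Sg|_{1/2}|\phi|_{1/2}+\|S\nabla z\|\,\|\nabla\phi\|\bigr)\le\sqrt2\,Y(z)\|\phi\|_1.
\]
For $j=2$ we write
\[
a_2(z,Bz)=\|S\nabla z\|^2+b_2|z|_{1/2}^2+(\partial g,z)+(|\partial|z,g-b_2z).
\]
The last two terms are at least $-\eps\|z\|_2^2$. This follows from Lemma~\ref{lem:mono} with $\Theta=\Lambda_2\circ e_2^{-1}$ and $\Theta=e_2\circ\Lambda_2^{-1}-b_2\,\mathrm{id}$, respectively.
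\end{proof}

The operator $B$ is nonlocal in time, so we must continue the errors beyond $T$. The next lemma provides the continuation and shows that it leaves the past unchanged.

\begin{lemma}\label{lem:exist}
Let $V$ be a closed subspace of $V_j$, and $X:=X_j\cap L^2_r(\R;V)$.
\begin{enumerate}
\item[(i)] Let $\bar z\in X_j$, and let $R:X_j\to X_j^*$ be weakly sequentially continuous with $\|R(z)\|_{X_j^*}\le c+\eps\|z\|_j$ for some $c$. If $\sigma$ is large, independently of $c$ and $\bar z$, there is $z\in\bar z+X$ such that $a_j(z,\cdot)+R(z)$ vanishes on $X$.
\item[(ii)] Let $z,\tilde z\in L^2_r(-\infty,\tau;V_j)$ have the enthalpy errors $g,\tilde g$. Suppose that $z-\tilde z$ has values in $V$, and that $\partial(g-\tilde g)-\Delta(z-\tilde z)=0$ as a $V^*$-valued distribution on $(-\infty,\tau)$. Then $z=\tilde z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $w\in X$ put $z=\bar z+w$ and $\langle\mathcal Aw,\phi\rangle:=a_j(z,B\phi)+\langle R(z),B\phi\rangle$. The map $\mathcal A:X\to X^*$ is weakly sequentially continuous by Lemma~\ref{lem:mono}. Insert $\phi=z-\bar z$. By Lemma~\ref{lem:forms}, the part with $z$ is bounded below by $C^{-1}\|z\|_j^2-2c\|z\|_j$, while the part with $\bar z$ grows at most linearly. Thus $\langle\mathcal Aw,w\rangle>0$ on a large sphere. Brouwer's theorem gives Galerkin solutions of $\mathcal Aw=0$ inside this sphere, and a weak limit point solves the equation. Finally, $B$ maps $X$ onto $X$.

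(ii) We use Oleinik's argument, see~\cite[Chapter 5]{Va}. Let $W(t):=\int_{-\infty}^t(z-\tilde z)$. The $V^*$-valued function $g-\tilde g-\Delta W$ is constant in time and lies in $L^2_r$, so it vanishes. Testing with $z-\tilde z=\partial W$ gives
\[
\int_{-\infty}^\tau\int_{\Omega_j}(g-\tilde g)(z-\tilde z)+\frac12\|\nabla W(\tau)\|_{L^2}^2=0.
\]
Since $g$ is a strictly increasing function of $z$, the claim follows.
\end{proof}

\begin{theorem}[Global estimate]\label{thm:global}
Let Assumptions~\ref{ass:reg} and~\ref{ass:ext} hold, let $\delta>0$, and put $q:=2c_\Gamma\kappa+\delta$. There is $r_0$ with the following property. For all $r\ge r_0$, all $\theta\in(0,1]$ and all $h^0$ with $\tn{h^0-h^*}<\infty$, weak iterates of~\eqref{eq:DNWR} exist for all $k$, and every sequence of weak iterates satisfies
\begin{equation}\label{eq:global}
\tn{h^k-h^*}\le(1-\theta+\theta q)^k\,\tn{h^0-h^*}.
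\end{equation}
The number $r_0$ depends only on $\delta$, the domains, the material laws, $\|\bv\|_\infty$ and the bounds in the two assumptions.
\end{theorem}

\begin{proof}
We lift the interface error, continue the subdomain errors to all times, and then estimate the two solves.

Let $U$ be admissible in~\eqref{eq:norm} for $h^k-h^*$. Since $b_1/m\le mb_2$, Assumption~\ref{ass:ext} implies
\begin{equation}\label{eq:E}
\|Ew\|_1\le(\sqrt{c_\Gamma m}+\eps)\|w\|_2,\qquad w\in X_2.
\end{equation}
The function $\bar z:=E\bigl(\Lambda_1(u_2^*+U)-\Lambda_1(u_2^*)\bigr)$ vanishes for $t\le0$ and equals $\Lambda_1(h^k)-\Lambda_1(h^*)$ on $\Sigma$. By~\eqref{eq:comp} and~\eqref{eq:E},
\begin{equation}\label{eq:lift}
\|\bar z\|_1\le(\sqrt{c_\Gamma m}\,\sup\lambda_1+\eps)\|U\|_2.
\end{equation}

Let $z_1,z_2$ be the errors of a weak iterate, and regard its convection term
\begin{equation}\label{eq:R}
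\langle R,\phi\rangle:=\int_{Q_1}(\bv\cdot\nabla g_1)\phi\,e^{-2rt}
\end{equation}
as a fixed functional. Put $X_1^0:=X_1\cap L^2_r(\R;V_1^0)$. Lemma~\ref{lem:exist}(i) gives $\tilde z_1\in\bar z+X_1^0$ such that the flux functional $F:=a_1(\tilde z_1,\cdot)+R$ vanishes on $X_1^0$. It then gives $\tilde z_2\in X_2$ with
\begin{equation}\label{eq:neumann}
a_2(\tilde z_2,\phi)=-F(E\phi),\qquad\phi\in X_2.
\end{equation}
We compare these equations, for $\phi=e^{2rt}\psi$, with~\eqref{eq:weak}. Lemma~\ref{lem:exist}(ii) shows first that $\tilde z_1=z_1$ and then that $\tilde z_2=z_2$ for $t<T$. We therefore drop the tildes. Now~\eqref{eq:comp} yields
\begin{equation}\label{eq:Rsmall}
|\langle R,\phi\rangle|\le C\|z_1\|_1\|\phi\|\le\eps\|z_1\|_1\|\phi\|_1.
\end{equation}

For the Dirichlet solve, \eqref{eq:a1} and~\eqref{eq:Rsmall} give
\[
F(Bz_1)\ge(1-\eps)Y(z_1)^2,\qquad|F(B\phi)|\le(\sqrt2+\eps)Y(z_1)\|\phi\|_1.
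\]
Since $B$ acts only in time, $B(z_1-\bar z)\in X_1^0$, and so $F(Bz_1)=F(B\bar z)$. For large $\sigma$ it follows that
\begin{equation}\label{eq:dirichlet}
Y(z_1)\le(\sqrt2+\eps)\|\bar z\|_1,\qquad|F(B\phi)|\le(2+\eps)\|\bar z\|_1\|\phi\|_1.
\end{equation}

For the Neumann solve, take $\phi=Bz_2$ in~\eqref{eq:neumann}. As $E$ commutes with $B$, \eqref{eq:a2} and~\eqref{eq:dirichlet} give
\[
(1-\eps)\|z_2\|_2^2\le|F(BEz_2)|\le(2+\eps)\|\bar z\|_1\|Ez_2\|_1.
\]
With~\eqref{eq:E} and~\eqref{eq:lift} we obtain $\|z_2\|_2\le(2c_\Gamma m\sup\lambda_1+\eps)\|U\|_2$. Applying~\eqref{eq:comp} to $\Theta=\Lambda_2^{-1}$, we arrive at
\[
\|\eta_2\|_2\le(2c_\Gamma\kappa+\eps)\|U\|_2.
\]
Choose $r_0$ so that the last $\eps$ is at most $\delta$. The function $(1-\theta)U+\theta\eta_2$ is admissible for $h^{k+1}-h^*$. Taking the infimum over $U$ gives
\begin{equation}\label{eq:onestep}
\tn{h^{k+1}-h^*}\le(1-\theta+\theta q)\tn{h^k-h^*},
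\end{equation}
and~\eqref{eq:global} follows by induction.

To construct a weak iterate, we instead regard~\eqref{eq:R} as a function of $z_1\in X_1$. It is weakly sequentially continuous and satisfies~\eqref{eq:Rsmall}. Lemma~\ref{lem:exist}(i) gives $z_1$, and then $z_2$ from~\eqref{eq:neumann}. Both vanish for $t<0$, by Lemma~\ref{lem:exist}(ii) with $\tau=0$ and $\tilde z=0$. Hence they satisfy~\eqref{eq:weak}.
\end{proof}

Theorem~\ref{thm:global} also gives $L^2$ estimates and a reliable stopping criterion.

\begin{corollary}\label{cor:L2}
In the setting of Theorem~\ref{thm:global},
\[
\|h^k-h^*\|_{L^2(\Sigma)}+\sum_{j=1}^2\|u_j^{k+1}-u_j^*\|_{L^2(0,T;H^1)}\le Ce^{rT}(1-\theta+\theta q)^k\,\tn{h^0-h^*}.
\]
If $q<1$, then also $\tn{h^k-h^*}\le\tn{h^{k+1}-h^k}/(\theta(1-q))$.
\end{corollary}

\begin{proof}
The proof above shows that $\|\eta_j\|_j\le C\|U\|_2$. The first estimate follows from this, the trace theorem and $e^{-rt}\ge e^{-rT}$ on $(0,T)$. The second follows from~\eqref{eq:onestep} and the triangle inequality.
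\end{proof}

The velocity and the derivatives of the material laws and of $u_j^*$ affect only the weight $r$ and the constant $C$. The price is the factor $e^{rT}$ in unweighted norms, which can be large for fast flows.

\section{Time-discrete analysis}\label{sec:3}

Let $\Delta t=T/N$, $t_n=n\Delta t$ and $\partial w^n:=(w^n-w^{n-1})/\Delta t$. The implicit Euler method for~\eqref{eq:model} reads, for $n=1,\dots,N$,
\begin{equation}\label{eq:IE}
\partial e_1(u_1)^n+\bv^n\cdot\nabla e_1(u_1^n)-\Delta\Lambda_1(u_1^n)=f_1^n,\qquad
\partial e_2(u_2)^n-\Delta\Lambda_2(u_2^n)=f_2^n,
\end{equation}
with uniformly bounded $\bv^n$. The time-discrete iteration imposes~\eqref{eq:DNWR} at $t_1,\dots,t_N$. In this section, $u_j^*$ denotes a solution of~\eqref{eq:IE} with the coupling conditions~\eqref{eq:coupling}, and Assumption~\ref{ass:reg} becomes
\begin{equation}\label{eq:discreg}
\max_{1\le n\le N}\|\partial u_j^{*,n}\|_{L^\infty}+\max_{0\le n\le N}\|\nabla u_j^{*,n}\|_{L^{p_0}}\le L_*.
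\end{equation}
In Definition~\ref{def:weights} we replace $\int_\R dt$ by $\Delta t\sum_{n\in\mathbb Z}$. The symbol of $\partial$ and the infimum of its real part are then
\[
s=\frac{1-e^{-r\Delta t-i\omega}}{\Delta t},\quad\omega\in[-\pi,\pi],\qquad\sigma=\frac{1-e^{-r\Delta t}}{\Delta t}.
\]
The operators, the spaces and the norm~\eqref{eq:norm} are defined from $s$ as before.

\begin{theorem}\label{thm:disc}
Let~\eqref{eq:discreg} and Assumption~\ref{ass:ext} hold, let $\delta>0$, and put $q:=2c_\Gamma\kappa+\delta$. There is $r>0$ such that the conclusions of Theorem~\ref{thm:global} hold for the time-discrete iteration whenever $\Delta t\le1/r$. The weight $r$ depends on $\Delta t$ and $N$ only through $L_*$ and the bound for $\bv^n$.
\end{theorem}

\begin{proof}
The identities~\eqref{eq:identities} and the bounds on the symbols use only $\Re s\ge\sigma>0$. Apart from these, Section~\ref{sec:2} uses the form of $\partial$ in three places.

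The first is the chain rule~\eqref{eq:chain}. Write $\Psi^n$ for $\Psi$ at the time $t_n$. Then
\[
\Psi^n(Z^n)-\Psi^{n-1}(Z^{n-1})=\bigl[\Psi^{n-1}(Z^n)-\Psi^{n-1}(Z^{n-1})\bigr]+\bigl[\Psi^n(Z^n)-\Psi^{n-1}(Z^n)\bigr].
\]
The first bracket is $\tilde a(Z^n-Z^{n-1})$ with $0\le\tilde a\le K$, and the second is bounded by $L\Delta t|Z^n|$. Thus~\eqref{eq:chain} holds.

The second is the last inequality in~\eqref{eq:mono}. Since $P^n$ is convex,
\[
(z^n-z^{n-1})\Psi^n(z^n)\ge P^n(z^n)-P^n(z^{n-1})\ge P^n(z^n)-P^{n-1}(z^{n-1})-\tfrac L2\Delta t|z^{n-1}|^2.
\]
We multiply by $e^{-2rt_n}$, integrate and sum. The weights decrease and $P^n\ge0$, so again $(\partial z,\Psi(z))\ge-\frac L2\|z\|^2$.

The third is Lemma~\ref{lem:exist}(ii). With $W^n:=\Delta t\sum_{l\le n}(z^l-\tilde z^l)$, the identity in its proof becomes the inequality ``$\le0$'', because $\nabla W^n\cdot\nabla\partial W^n\ge\frac12\partial(|\nabla W|^2)^n$. This suffices.

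The compactness in Lemma~\ref{lem:mono} now follows from the Rellich theorem at each time level. Hence the proof of Theorem~\ref{thm:global} applies once $\sigma$ exceeds a threshold $\sigma_0$ that is independent of $\Delta t$ and $N$. Since $\sigma\ge r/2$ for $r\Delta t\le1$, we take $r=2\sigma_0$.
\end{proof}

\section{Comparison of global and local estimates}\label{sec:4}

The global bound does not describe the benefit of relaxation. We now compute the exact convergence factor of the continuous iteration near the solution, with no condition on the contrast. In this section, $\partial\Omega_j$ is the disjoint union of the compact smooth hypersurfaces $\Gamma$ and $\Gamma_j^D$. The material laws are smooth, and $\bv$ and $u_j^*$ are smooth on the closed cylinders. We allow the relaxation parameter to be a smooth function $\theta:\R\to(0,1]$ of the temperature:
\begin{equation}\label{eq:relax}
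h^{k+1}:=h^k+\theta(h^k)\,(u_2^{k+1}-h^k)\qquad\text{on }\Sigma.
\end{equation}

Let $I:=h^*(\overline\Sigma)$ be the set of interface temperatures, and define
\[
\mu_e(u):=\sqrt{\frac{\alpha_1(u)\lambda_1(u)}{\alpha_2(u)\lambda_2(u)}},\qquad
\mu_c(u):=\frac{\lambda_1(u)}{\lambda_2(u)}\ \text{ if }d\ge2,\qquad\mu_c:=\mu_e\ \text{ if }d=1.
\]
We will show that the convergence factor is
\begin{equation}\label{eq:rho}
\rho(\theta):=\max_{u\in I}\ \max_{\mu\in\{\mu_c(u),\mu_e(u)\}}\bigl|1-\theta(u)(1+\mu)\bigr|.
\end{equation}
For $\Re s\ge0$ and $\xi\in\R^{d-1}$ with $(s,\xi)\ne0$, freezing the coefficients at $u$ leads to the symbol (compare~\cite{HC})
\[
\hat\rho(u,s,\xi):=1-\theta(u)\Bigl(1+\frac{\lambda_1(u)\gamma_1}{\lambda_2(u)\gamma_2}\Bigr),\qquad
\gamma_j:=\sqrt{\frac{\alpha_j(u)}{\lambda_j(u)}s+|\xi|^2}.
\]

\begin{lemma}\label{lem:max}
The maximum of $|\hat\rho|$ over $u\in I$ and all $(s,\xi)$ is $\rho(\theta)$. It is attained with $(s,\xi)=(i,0)$ or with $s=0$.
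\end{lemma}

\begin{proof}
Fix $u$ and let $\mu:=\lambda_1\gamma_1/(\lambda_2\gamma_2)$, so that $\Re\mu>0$. We have $\mu=\mu_e$ for $\xi=0$ and $\mu=\mu_c$ for $s=0$. If $\mu_c=\mu_e$, then $\mu$ is constant. Otherwise, let $a<b$ be these two numbers. For $s\ne0$ and $\xi\ne0$,
\[
\frac{\mu^2-\mu_c^2}{\mu_e^2-\mu^2}=\frac{\alpha_2s}{\lambda_2|\xi|^2},\qquad\text{and hence}\qquad\Re\frac{\mu^2-a^2}{b^2-\mu^2}\ge0.
\]
A real $\mu$ therefore lies in $[a,b]$. If $\Im\mu>0$, the last fraction has its argument in $(0,\pi/2]$, and $(\mu+a)/(\mu+b)$ has its argument in $(0,\pi/2)$. Their quotient $(\mu-a)/(b-\mu)$ then has positive real part. The case $\Im\mu<0$ is symmetric. Thus $\mu$ lies in the closed disc with diameter $[a,b]$, on which $|1-\theta(1+\mu)|$ is largest at $a$ or $b$.
\end{proof}

Fix $p>d+2$. Let $\mathbb H$ and $\mathbb G$ be the spaces of Dirichlet and Neumann traces on $\Sigma$ of functions in $W_p^{2,1}$ with zero initial value. They consist of the elements of $W_p^{2-1/p,\,1-1/(2p)}(\Sigma)$ and $W_p^{1-1/p,\,1/2-1/(2p)}(\Sigma)$ that vanish at $t=0$.

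We use the following case of Solonnikov's theorem~\cite{So}; see also~\cite[Chapter VII]{LSU}. Consider uniformly parabolic scalar equations of second order on a smooth bounded domain, coupled through equally many boundary conditions of order zero or one. All coefficients are smooth, and those of the boundary conditions may be complex. Assume the \emph{complementing condition}: at each boundary point and time, the homogeneous half-space problem for the frozen principal parts has no nonzero solution $e^{st+i\xi\cdot x'}w(y)$ with $\Re s\ge0$, $(s,\xi)\ne0$ and $w(\infty)=0$. Then, for zero initial value, sources in $L^p$ and boundary data in the above trace spaces, there is a unique solution in $W_p^{2,1}$, and it depends boundedly on the data. Scalar Dirichlet and Neumann problems are special cases.

\begin{theorem}[Exact local factor]\label{thm:local}
Near $h^*$, one DNWR step with the relaxation~\eqref{eq:relax} is a smooth map in $h^*+\mathbb H$. Its derivative at $h^*$ has spectral radius $\rho(\theta)$. If $\rho(\theta)<q<1$, there are $C,\delta_0>0$ such that
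\begin{equation}\label{eq:local}
\|h^k-h^*\|_{\mathbb H}\le Cq^k\|h^0-h^*\|_{\mathbb H}\quad\text{for all $k$, whenever }\|h^0-h^*\|_{\mathbb H}\le\delta_0.
\end{equation}
No estimate of this form holds with $q<\rho(\theta)$.
\end{theorem}

\begin{proof}
We linearize the step, and then bound its spectral radius from above and from below.

Functions in $W_p^{2,1}$ are continuous together with their spatial gradients. Composition with smooth functions is therefore a smooth map on $W_p^{2,1}$ and on its trace space. The linearization of the error equation in $Q_j$ at $z_j=0$ is
\[
\mathcal P_jz:=\partial_t(\beta_jz)+\bv_j\cdot\nabla(\beta_jz)-\Delta z,\qquad\beta_j:=\frac{\alpha_j(u_j^*)}{\lambda_j(u_j^*)},\quad\bv_1:=\bv,\quad\bv_2:=0.
\]
By the scalar theory and the implicit function theorem, the Dirichlet and Neumann solves are smooth near zero on $\mathbb H$ and $\mathbb G$. Solutions in $W_p^{2,1}$ are unique on every initial time interval, as one sees by testing the difference of two equations with the difference of the enthalpies and using Gronwall's lemma. Put $\ell_j:=\lambda_j(h^*)$ and $\vartheta:=\theta(h^*)$. The derivative of the step is
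\[
\mathcal L\varphi=(1-\vartheta)\varphi+\vartheta z_2/\ell_2,
\]
where $\mathcal P_jz_j=0$, the $z_j$ vanish initially and on $\Gamma_j^D$, and $z_1=\ell_1\varphi$ and $\partial_{n_1}z_1+\partial_{n_2}z_2=0$ on $\Sigma$. We complexify all spaces.

For the upper bound, let $|\zeta|>\rho(\theta)$ and $f:=(\mathcal L-\zeta)\varphi$. Then $z=(z_1,z_2)$ satisfies
\begin{equation}\label{eq:trans}
(1-\vartheta-\zeta)\frac{z_1}{\ell_1}+\vartheta\frac{z_2}{\ell_2}=f,\qquad\partial_{n_1}z_1+\partial_{n_2}z_2=0\qquad\text{on }\Sigma.
\end{equation}
Reflection along the normals identifies thin collars of $\Gamma$ in $\Omega_1$ and $\Omega_2$. We obtain two equations on one collar, with the conditions~\eqref{eq:trans} on $\Gamma$. On the opposite boundary we impose a Dirichlet condition on the first unknown and a Neumann condition on the second. The decaying solutions of the frozen problem at $\Gamma$ are $c_je^{-\gamma_jy}$, with $y$ the distance to $\Gamma$. A nonzero pair satisfies the homogeneous conditions~\eqref{eq:trans} only if $\zeta=\hat\rho$. By Lemma~\ref{lem:max}, the complementing condition holds.

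Let $\chi$ be a cutoff function supported in the collars and equal to one near $\Gamma$. We apply Solonnikov's theorem to $\chi z$, and the scalar Dirichlet estimate to $(1-\chi)z_j$. The commutators with $\chi$ have order at most one. Hence, with norms taken over the time interval $(0,\tau)$,
\[
\|z\|_{W_p^{2,1}(0,\tau)}\le C\bigl(\|f\|_{\mathbb H}+\|z\|_{L^p(0,\tau;W_p^1)}\bigr).
\]
The constant is independent of $\tau\le T$, since the sources can be set to zero after the time $\tau$. By interpolation, we may replace $W_p^1$ by $L^p$. We also have $\|z(\tau)\|_{L^p}^p\le C\int_0^\tau\|\partial_tz\|_{L^p}^p$. Gronwall's lemma now gives $\|z\|_{W_p^{2,1}}\le C\|f\|_{\mathbb H}$, and so $\|\varphi\|_{\mathbb H}\le C\|(\mathcal L-\zeta)\varphi\|_{\mathbb H}$. Since a spectral value of maximal modulus is an approximate eigenvalue, the spectral radius is at most $\rho(\theta)$.

For the lower bound, fix $(x_0,t_0)\in\Sigma$ and $(s,\xi)\ne0$ with $\Re s=0$. Evaluate $\gamma_j$ and $\zeta:=\hat\rho$ at $u=h^*(x_0,t_0)$. Take coordinates $x'$ on $\Gamma$ that are centered and orthonormal at $x_0$. For large $n$ let
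\[
w_j:=c_j\,\chi\bigl(\sqrt n\,x',\sqrt n\,y,n(t-t_0)\bigr)\,e^{n^2st+in\xi\cdot x'-n\gamma_jy},\qquad c_1:=1,\quad c_2:=-\gamma_1/\gamma_2,
\]
where $\chi$ is now a product of cutoff functions equal to one near zero. Then $\partial_{n_1}w_1+\partial_{n_2}w_2=0$ on $\Sigma$. Put $A_n:=\|w_1\|_{L^p}$, which is comparable to $\|w_2\|_{L^p}$. The exponentials solve the frozen principal equations, and the coefficients vary by $O(n^{-1/2})$ on the support. Therefore
\[
\|\mathcal P_jw_j\|_{L^p}=O(n^{3/2}A_n),\qquad\|w_1\|_{W_p^{2,1}}\ge cn^2A_n.
\]
Let $\varphi:=w_1/\ell_1$ on $\Sigma$, and let $z_j$ be the associated solutions. The scalar estimates give $\|z_j-w_j\|_{W_p^{2,1}}=O(n^{3/2}A_n)$, and then $\|\varphi\|_{\mathbb H}\ge cn^2A_n$. On $\Sigma$ we have
\[
(\mathcal L-\zeta)\varphi=\Bigl[\frac{1-\vartheta-\zeta}{\ell_1}+\frac{\vartheta c_2}{\ell_2}\Bigr]w_1+\frac\vartheta{\ell_2}(z_2-w_2).
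\]
The bracket is smooth and vanishes at $(x_0,t_0)$. Hence the right-hand side is $O(n^{3/2}A_n)$ in $\mathbb H$, and $\zeta$ is an approximate eigenvalue. By continuity and Lemma~\ref{lem:max}, the spectral radius is at least $\rho(\theta)$.

Finally, let $\rho(\theta)<q_0<q<1$. In the equivalent norm $\sup_{k\ge0}q_0^{-k}\|\mathcal L^k\varphi\|_{\mathbb H}$, the operator $\mathcal L$ has norm at most $q_0$. Near $h^*$ the nonlinear step thus reduces the error by the factor $q$, which proves~\eqref{eq:local}. Conversely, differentiating~\eqref{eq:local} at $h^0=h^*$ gives $\|\mathcal L^k\|\le Cq^k$, and so $q\ge\rho(\theta)$.
\end{proof}

The factor~\eqref{eq:rho} depends on the geometry, the flow and the data only through the set $I$. For constant coefficients and $d\ge2$ it gives $\rho(1)=\kappa$, whereas Theorem~\ref{thm:global} and Lemma~\ref{lem:ext} give any factor above $2\kappa$. The two theorems use different norms, and we do not claim that the local factor is eventually reached from every initial guess of finite energy.

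\begin{corollary}\label{cor:opt}
Let $\mu_-$ and $\mu_+$ be the smallest and largest values of $\mu_c$ and $\mu_e$ on $I$.
\begin{enumerate}
\item[(i)] A constant $\theta$ gives $\rho(\theta)<1$ if and only if $\theta<2/(1+\mu_+)$. The best constant is $2/(2+\mu_-+\mu_+)$, with the factor $(\mu_+-\mu_-)/(2+\mu_-+\mu_+)$.
\item[(ii)] An optimal temperature dependent parameter and its factor are
\[
\theta^*(u)=\frac2{2+\mu_c(u)+\mu_e(u)},\qquad\rho(\theta^*)=\max_I\frac{|\mu_c-\mu_e|}{2+\mu_c+\mu_e}.
\]
This factor vanishes exactly when $d=1$ or $\lambda_1/\alpha_1=\lambda_2/\alpha_2$ on $I$. In that case the local convergence is superlinear, that is, $\|h^k-h^*\|_{\mathbb H}^{1/k}\to0$.
\item[(iii)] If $\rho(\theta)<1$, there is $\tau>0$ with the following property. On every window $[t_0,t_0+\tau]\subset[0,T]$, the iteration with initial values $u_j^*(t_0)$ and the guess $h^0(t)=h^*(t_0)$ converges, with asymptotic factor at most $\rho(\theta)$.
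\end{enumerate}
\end{corollary}

\begin{proof}
The formulas in (i) and (ii) follow by balancing the extreme values in~\eqref{eq:rho}. A convergent sequence eventually enters the ball of~\eqref{eq:local} for every $q\in(\rho(\theta),1)$, so its asymptotic factor is at most $\rho(\theta)$. For (iii), extend the initial error $h^*(t_0)-h^*(t)$ by zero to $t<t_0$, and cut it off smoothly between $t_0+\tau$ and $t_0+2\tau$. Its norm in $\mathbb H$ is $O(\tau^{1/p})$, uniformly in $t_0$. Thus~\eqref{eq:local} applies for small $\tau$. By uniqueness, the errors vanish before $t_0$ and coincide with those of the windowed iteration on the window.
\end{proof}

For $d=1$, the function $\theta^*$ equals $\sqrt{\alpha_2\lambda_2}/(\sqrt{\alpha_1\lambda_1}+\sqrt{\alpha_2\lambda_2})$. This is the parameter of~\cite{BGKL}, evaluated pointwise at the current iterate. By (i), no constant parameter has the factor zero unless $\mu_e$ is constant on $I$.

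\section{Thermal fluid-structure interaction}\label{sec:5}

We return to the setting of Section~\ref{sec:2}. We first let the Dirichlet solver compute the flow as well, and then evaluate the bound for concrete materials.

\subsection{Navier--Stokes flow}
Let $d\in\{2,3\}$. The velocity now solves
\begin{equation}\label{eq:NS}
\partial_t\bv+\bv\cdot\nabla\bv-\nabla\cdot\bigl(2\nu(u_1)D\bv\bigr)+\nabla\pi=\boldsymbol f(u_1),\qquad\nabla\cdot\bv=0\qquad\text{in }Q_1,
\end{equation}
with prescribed initial and boundary values. Here $D\bv$ is the symmetric gradient. The viscosity $\nu$ and the buoyancy $\boldsymbol f$ are Lipschitz continuous, and $\nu$ lies between two positive constants. We assume that the coupled problem has a solution that satisfies Assumption~\ref{ass:reg} and whose velocity $\bv^*$ is Lipschitz continuous.

We write the convection term in~\eqref{eq:model} as $\bv\cdot\nabla\tilde e(u_1)$. The function $\tilde e$ is bounded and nondecreasing, has a bounded Lipschitz derivative, and equals $e_1$ on an arbitrarily large bounded interval containing the values of $u_1^*$. This truncation changes neither the exact solution nor any iterate with temperatures in that interval.

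The fluid solver may return any Leray--Hopf solution. By this we mean a distributional solution of~\eqref{eq:NS} for which $\by:=\bv-\bv^*$ lies in $L^\infty(0,T;L^2)\cap L^2(0,T;H_0^1)$ and satisfies, for almost all $t$, the energy inequality
\begin{multline}\label{eq:energy}
\frac12\|\by(t)\|_{L^2}^2+\int_0^t\!\!\int_{\Omega_1}2\nu(u_1)|D\by|^2
\le\int_0^t\!\!\int_{\Omega_1}\Bigl[\bigl(\boldsymbol f(u_1)-\boldsymbol f(u_1^*)\bigr)\cdot\by\\
-(\by\cdot\nabla\bv^*)\cdot\by-2\bigl(\nu(u_1)-\nu(u_1^*)\bigr)D\bv^*:D\by\Bigr].
\end{multline}
The last integral in~\eqref{eq:weak} becomes
\begin{equation}\label{eq:conv}
\int_{Q_1}\Bigl[\bv^*\cdot\nabla\bigl(\tilde e(u_1)-\tilde e(u_1^*)\bigr)\psi_1-\tilde e(u_1)\,\by\cdot\nabla\psi_1\Bigr].
\end{equation}

\begin{theorem}\label{thm:NS}
Under these hypotheses and Assumption~\ref{ass:ext}, the conclusions of Theorem~\ref{thm:global} hold with the same factor $q=2c_\Gamma\kappa+\delta$. The number $r_0$ now also depends on $\nu$, $\boldsymbol f$, $\tilde e$ and $\|\nabla\bv^*\|_\infty$. The velocities satisfy $\|\bv^{k+1}-\bv^*\|_{L^2(Q_1)}\le Ce^{rT}\tn{h^k-h^*}$.
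\end{theorem}

\begin{proof}
By Young's inequality, \eqref{eq:energy} implies
\[
\|\by(t)\|_{L^2}^2\le C\int_0^t\bigl(\|\by\|_{L^2}^2+\|z_1\|_{L^2}^2\bigr).
\]
We multiply by $e^{-2rt}$, integrate over $(0,T)$, and set $\by=0$ outside this interval. This gives $\|\by\|^2\le\frac C{2r}(\|\by\|^2+\|z_1\|^2)$, and hence $\|\by\|\le\eps\|z_1\|$ for large $r$. Define $\langle R,\phi\rangle$ as~\eqref{eq:conv} with $\psi_1=e^{-2rt}\phi$. Since $\tilde e$ is bounded, \eqref{eq:comp} yields
\[
|\langle R,\phi\rangle|\le C\|z_1\|_1\|\phi\|+C\|\by\|\,\|\nabla\phi\|\le\eps\|z_1\|_1\|\phi\|_1.
\]
The proof of~\eqref{eq:onestep} uses only this bound and the fact that $R$ is supported in $[0,T]$. It therefore applies unchanged, and the velocity estimate follows from $\|\by\|\le\eps\|z_1\|$ and~\eqref{eq:dirichlet}.

It remains to construct a Dirichlet iterate. For $z\in X_1$, let $\by_n(z)$ be the Galerkin approximation of the equation for $\by$ with $n$ solenoidal modes and zero initial value. It satisfies~\eqref{eq:energy} with equality and depends continuously on $z\in L^2(Q_1)$. The corresponding map $R_n(z)$ is thus weakly sequentially continuous, and it obeys the bound above uniformly in $n$. Lemma~\ref{lem:exist} gives solutions $z_n$ that vanish for $t<0$, and they are bounded in $X_1$ by~\eqref{eq:dirichlet}. A subsequence converges weakly in $X_1$ and strongly in $L^2(Q_1)$. By the compactness argument of the Leray--Hopf construction~\cite[Chapter III]{Te}, a further subsequence of $\by_n(z_n)$ converges weakly in $L^2(0,T;H_0^1)$ and strongly in $L^2(Q_1)$. We can then pass to the limit in both equations, and in~\eqref{eq:energy} by lower semicontinuity.
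\end{proof}

Thus the iteration converges for $q<1$ even in three dimensions, where the fluid subproblems are not known to have unique solutions.

\subsection{Air over a steel plate}
We take the geometry and the material laws of~\cite[Section 5.2]{BGKL}. The domains are $\Omega_1=(-0.1,0.3)\times(0,0.1)$ and $\Omega_2=(0,0.2)\times(-0.015,0)$. We let the other sides of the plate and the wall next to it be insulated. We use the material laws between $273\,$K and $900\,$K and continue them by constants. For air, with Sutherland's law, and for the steel model, this gives
\[
\alpha_1\le1300,\qquad0.024\le\lambda_1\le0.058,\qquad\alpha_2\ge3\times10^6,\qquad39\le\lambda_2\le48.
\]
Hence $b_1<5.5\times10^4<b_2$, so that $m=1$ and $\kappa<1.49\times10^{-3}$.

To construct $E$, reflect $w$ evenly across the two vertical sides of the plate onto $(-0.1,0.3)\times(-0.015,0)$. This doubles $\|w\|_{L^2}^2$ and $\|\nabla w\|_{L^2}^2$. Then reflect across the wall and cut off away from $\overline\Gamma$. Assumption~\ref{ass:ext} holds for every $c_\Gamma>2$. Under their regularity hypotheses on the coupled solution, Theorems~\ref{thm:global}, \ref{thm:disc} and~\ref{thm:NS} therefore give
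\[
\tn{h^k-h^*}\le(1-0.994\,\theta)^k\,\tn{h^0-h^*}
\]
for every initial guess of finite energy. The factor is $0.006$ for $\theta=1$, less than $0.007$ for the value $\theta=0.9994$ used in~\cite{BGKL}, and $0.503$ for $\theta=1/2$. This is consistent with the fast and the slow convergence observed there, both independent of $\Delta t$. That computation uses a turbulence model, which our theorems do not cover.

\section{Conclusion}
The classical DNWR iteration converges globally for nonlinear conjugate heat transfer as soon as the coupled solution is regular and $2c_\Gamma\kappa<1$. The convergence factor is explicit, and it is unchanged by implicit Euler with small steps and by an incompressible flow on the Dirichlet side. For smooth problems with any contrast, the exact local factor is determined by the conductivities and effusivities at the interface temperature. Evaluating the optimal relaxation parameter at the current iterate gives superlinear local convergence in one dimension. In higher dimensions, the local factor can be made zero only if the two diffusivities agree on the interface.

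\end{document}
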